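\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\m}{{\bf m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\frk}{frk}

\begin{document}

\title[A dimension-free bound on HK multiplicities]{A dimension-free lower bound on the HK multiplicities of hypersurfaces}
\author{Claude}
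\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a hypersurface singularity in characteristic $p>0$ and let $\tau$ be the log canonical threshold of its Jacobian ideal. We prove that the Hilbert-Kunz multiplicity of $R$ is at least $1+9^{-\tau}$ and that its $F$-signature is at most $1-9^{-\tau}$. This is an inequality of Watanabe-Yoshida type in which the dimension has been replaced by a birational invariant. It follows that the Hilbert-Kunz multiplicity of an integral polynomial modulo a single prime bounds the roots of its Bernstein-Sato polynomial. If this multiplicity is less than $1+81^{-k-1}$, then the singularity is $k$-rational, whatever its dimension and degree. There is also a version for complete intersections.

The proof uses N\'eron dilatations along an arc to deform the equation to a weighted homogeneous one.
\end{abstract}
\maketitle

\section{Introduction}

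Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and characteristic $p>0$. Its Hilbert-Kunz (HK) multiplicity, whose existence is due to Monsky ([M]), is
$$e_{HK}(R)=\lim_{q\to\infty}\frac{\ell(R/\m^{[q]})}{q^d},$$
where $q$ runs through the powers of $p$. Among formally unmixed rings, the value $1$ is taken exactly by the regular ones ([WY1]). One therefore wants to know how near to $1$ a singular ring can come, and what it means for the singularity to come near. Watanabe and Yoshida proposed the following answer to the first question (Conjecture~4.2 in [WY2]).

\vspace{5pt}

\noindent{\bf Conjecture}~[WY]\quad{\it Let $p$ be odd and let $R$ be formally unmixed and singular, with residue field $\overline{\F}_p$. Then
$$e_{HK}(R)\geq e_{HK}\big(\overline{\F}_p[[x_0,\ldots,x_d]]/(x_0^2+\cdots+x_d^2)\big)\geq 1+m_d,$$
where $\sec x+\tan x=\sum_{d\geq 0}m_dx^d$.}

\vspace{5pt}

Gessel and Monsky ([GM]) showed that the middle term tends to $1+m_d$ as $p\to\infty$. Trivedi ([T]) proved the second inequality for $p$ large compared to $d$, and that paper is our starting point. By the work of Meng ([Me]) it holds for all odd $p$. The first inequality was proved for complete intersections by Enescu and Shimomoto ([ES]). For further cases, and for the analogue for the $F$-signature $s(R)$ proposed in [JNSWY], see Castillo-Rey and Mudrak ([CM]).

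On the second question, Blickle and Enescu ([BE]) and Aberbach and Enescu ([AE2]) showed that a ring of small enough HK multiplicity is $F$-rational, and indeed Gorenstein and $F$-regular. How small is enough depends on the dimension or on the multiplicity of the ring. The conjectured bound also fades with the dimension, since $m_d\sim 2(2/\pi)^{d+1}$. By localizing one can replace $d$ by the codimension of the singular locus, but this gains nothing for an isolated singularity.

In this paper we show that, for complete intersections, the dimension can be removed from the bound. For a function $f$ on a smooth variety, let $J_f$ be the ideal generated by $f$ and its partial derivatives. We prove the following in Section~4.

\begin{thm}\label{t1}
Let $P$ be a closed point of a smooth variety $X$ over an algebraically closed field of characteristic $p>0$. Let $R=\sO_{X,P}/(f_1,\ldots,f_c)$, where $f=f_1,\ldots,f_c$ is a regular sequence, and let $\tau=\lct_P(J_f)$. Then
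$$e_{HK}(R)\geq 1+9^{-\tau}\qquad\mbox{and}\qquad s(R)\leq 1-9^{-\tau}.$$
\end{thm}

Nothing is assumed about $p$, the dimension or the multiplicity. For the quadric $\tau=d+1$, so the exponential dependence on $\tau$ is the correct one. For a singular hypersurface $\tau$ never exceeds $d+1$, and it stays bounded on many families of isolated singularities of unbounded dimension (Section~5).

We study $R$ through the Jordan blocks of multiplication by $f$ on $\sO_{X,P}/\m^{[p]}$, as Han and Monsky did for diagonal hypersurfaces ([HM]). If $n=\dim X$ and the blocks have sizes $b_1,b_2,\ldots$, we put
$$\beta_P(f)=\frac{1}{p^n}\sum_j\frac{\sin(\pi b_j/p)}{\sin(\pi/p)}.$$
This number is a lower bound for both $e_{HK}(R)-1$ and $1-s(R)$. To a divisor $E$ over $X$ are attached nonnegative integers $\sigma_1,\ldots,\sigma_n$, its {\it exponents}, whose sum is the log discrepancy of $E$ (Definition~\ref{d1}). Theorem~\ref{t1} is deduced from the following finer statement.

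\begin{thm}\label{t2}
Let $E$ be a divisor over $X$ whose centre contains $P$, with exponents $\sigma_1,\ldots,\sigma_n$. Suppose that $\eta=\ord_E(J_f)$ is positive. Then
$$\beta_P(f)\geq\prod_{i=1}^n\max\left\{\frac{2}{\pi},\ 9^{-\sigma_i/\eta}\right\}.$$
\end{thm}

For the quadric the right hand side is $(2/\pi)^{d+1}$, which is asymptotically one half of $m_d$.

Now consider a complex singularity. By Smith's theorem ([S]), $F$-rationality of its reductions implies that it is a rational singularity. Hodge theory refines rationality to a sequence of conditions, the $k$-rational singularities, with $k=0$ the classical case. For complete intersections these are governed by the minimal exponent $\ta$. For a hypersurface, $-\ta$ is the largest root of $b_f(s)/(s+1)$, where $b_f$ is the local Bernstein-Sato polynomial. Kawakami and Witaszek ([KW]) have approached such higher singularities in characteristic $p$ through the Cartier operator. Combining Theorem~\ref{t1} with an inequality of Cluckers, Koll\'ar and Musta\c{t}\u{a}, we find that each of these conditions is forced by the HK multiplicity alone.

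\begin{cor}\label{c1}\
\begin{enumerate}
\item Let $0\neq f\in\Z[x_1,\ldots,x_n]$ define a hypersurface singular at the origin, with minimal exponent $\ta$ there. For every prime $p$ not dividing $f$, the local ring $R_p$ of $\overline{\F}_p[x_1,\ldots,x_n]/(f)$ at the origin satisfies
$$e_{HK}(R_p)\geq 1+81^{-\ta}\qquad\mbox{and}\qquad s(R_p)\leq 1-81^{-\ta}.$$
In particular, if $e_{HK}(R_p)<1+81^{-k-1}$ or $s(R_p)>1-81^{-k-1}$ for one such prime, then the complex singularity is $k$-rational.
\item Let $Z$ be a local complete intersection of codimension $c$ in a smooth complex variety, with minimal exponent $\ta$ at a singular point $P$. Then the same two inequalities hold for the general reduction of $\sO_{Z,P}$ to positive characteristic. In particular, if $e_{HK}<1+81^{-k-c}$ or $s>1-81^{-k-c}$ for a Zariski dense set of reductions, then $Z$ is $k$-rational at $P$.
\end{enumerate}
\end{cor}

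These results have three limitations. They concern complete intersections only. The base $9$ is not optimal, so they do not contain the exact constant $m_d$. The bound in part (2) of the corollary depends on the codimension, though not on the dimension.

The idea of the proof is as follows. The number $\beta$ can only drop when $f$ is deformed, and for a weighted homogeneous function it is bounded below by a Fourier coefficient of the Hilbert function. The difficulty is that a divisor computing $\tau$ need not be monomial in any coordinates. So we move the point $P$ along an arc which meets $E$, and factor the resulting map of Frobenius neighbourhoods into dilatations, as in N\'eron's smoothening process ([BLR], Chapter~3). Each dilatation is monomial in its own coordinates. Going back through them one at a time, we split off from $f$ terms of higher and higher order, until what is left tends to zero along the arc. The terms split off become weighted homogeneous after a second deformation.

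The use of semicontinuity to bound HK multiplicities from below goes back to [ES]. The weights $\sin(\pi b/p)/\sin(\pi/p)$ are the Frobenius-Perron dimensions of the Jordan blocks, familiar from modular representation theory (see [BS]).

The paper is arranged as follows. Section~2 fixes definitions and quotes the results we use. Section~3 gives the properties of $\beta$. Section~4 constructs the deformation and proves the statements above. Section~5 contains examples.

\section{Preliminaries}

Let $K$ be an algebraically closed field, let $X$ be a smooth variety of dimension $n$ over $K$, and let $P\in X$ be a closed point.

Suppose that $K$ has characteristic $p$. Let $(S,\m)=\sO_{X,P}$ and $R=S/(f_1,\ldots,f_c)$, where the $f_j$ form a regular sequence, and put $d=n-c$. For $q=p^e$ let $\frk_q(R)$ be the largest rank of a free direct summand of $F^e_*R$. The $F$-signature is $s(R)=\lim_q\frk_q(R)/q^d$ ([HL]). Fedder's description of the maps $F^e_*R\to R$ gives the formula (see [F] and [AE1])
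\begin{equation}\label{fed}
\frk_q(R)=\dim_K\,(f_1\cdots f_c)^{q-1}\cdot(S/\m^{[q]}).
\end{equation}

The next definition makes sense in every characteristic.

\begin{defn}\label{d1}
A {\it divisor over} $X$ is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $\mu:Y\to X$. Its {\it centre} is the closure of $\mu(E)$, and its {\it log discrepancy} is $a(E)=1+\ord_E(K_{Y/X})$. For a nonzero ideal $J$ on $X$,
$$\lct_P(J)=\inf\ a(E)/\ord_E(J),$$
where $E$ runs through the divisors whose centre contains $P$ and for which $\ord_E(J)>0$. The infimum of the empty set is $\infty$.

Near the generic point of $E$ both $Y$ and $E$ are smooth. Let $z$ be a local equation of $E$. As $\sO_{Y,E}$ is a discrete valuation ring, on some open set of $Y$ which meets $E$ we have
\begin{equation}\label{exp}
\coker\big(\mu^*\Omega_X\to\Omega_Y(\log E)\big)\cong\bigoplus_{i=1}^n\sO_Y/(z^{\sigma_i}),\qquad\sigma_1\geq\cdots\geq\sigma_n\geq 0.
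\end{equation}
We call the $\sigma_i$ the {\it exponents} of $E$. Taking determinants gives $\sum_i\sigma_i=a(E)$.
\end{defn}

The following three results are needed only for Corollary~\ref{c1}. In the first two $K=\C$. The minimal exponent at a point is the minimal exponent of any sufficiently small neighbourhood of that point.

\vspace{5pt}

\noindent{\bf Theorem}\quad[CKM].\quad{\it If $f$ is a nonzero, noninvertible regular function on $X$, then $\ta(f)\geq\lct\big((f)+J_f^2\big)$.}

\vspace{5pt}

Since $J_f^2\subseteq(f)+J_f^2$, this implies
\begin{equation}\label{ckm}
\lct(J_f)\leq 2\,\ta(f).
\end{equation}

\noindent{\bf Theorem}\quad[CDMO], [CDM].\quad{\it Let $Z\subset X$ be of pure codimension $c$ and defined by $f_1,\ldots,f_c$. Then $\ta(Z)$ equals the minimal exponent of the function $g=\sum_jy_jf_j$ on $X\times(\A^c\setminus\{0\})$. Moreover $Z$ has $k$-rational singularities if and only if $\ta(Z)>k+c$.}

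\vspace{5pt}

\noindent{\bf Theorem}\quad[Z].\quad{\it Let $J\subseteq(x_1,\ldots,x_n)$ be an ideal of $\Z[x_1,\ldots,x_n]$ which is nonzero modulo the prime $p$. Then $\lct_0(J\,\overline{\F}_p[x])\leq\lct_0(J\,\C[x])$.}

\section{Bounds for the invariant $\beta$}

From here until the proof of Corollary~\ref{c1}, all fields have characteristic $p$.

\begin{notations}
For $0\leq b\leq p$ let $[b]=\sin(\pi b/p)/\sin(\pi/p)$. Then
\begin{equation}\label{qn}
[b]=\Big|\sum_{a=0}^{b-1}e^{2\pi\sqrt{-1}\,a/p}\Big|\qquad\mbox{and}\qquad[b]=[p-b]\leq\min\{b,p-b\}.
\end{equation}
Let $T$ be an endomorphism of a finite dimensional vector space $W\neq 0$, with $T^p=0$ and with Jordan blocks of sizes $b_j$. We put
$$\beta(T,W)=\frac{1}{\dim W}\sum_j[b_j].$$
This is unchanged by extending the field, or by replacing $W$ by a direct sum of copies of itself. For $f\in\m$ we have $\beta_P(f)=\beta(f,S/\m^{[p]})$.
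\end{notations}

\begin{lemma}\label{l1}
Let $T$ be an endomorphism of a vector bundle of positive rank on a scheme, with $T^p=0$. Then the value of $\beta$ on the fibres is an upper semicontinuous function. In particular $P\mapsto\beta_P(f)$ is upper semicontinuous on the closed points of $\{f=0\}\subset X$.
\end{lemma}
\begin{proof}
For $0<a<p$ let $c_a=2[a]-[a-1]-[a+1]$. This is positive, by the concavity of the sine on $[0,\pi]$. For $0\leq b\leq p$ we have
$$[b]=\sum_{a=1}^{p-1}c_a\Big(\min\{a,b\}-\frac{ab}{p}\Big),$$
because the two sides vanish at $b=0$ and $b=p$ and have the same second differences. Summing over the blocks gives
$$\beta(T,W)=\sum_{a=1}^{p-1}c_a\Big(\frac{\dim\ker T^a}{\dim W}-\frac{a}{p}\Big),$$
and each $\dim\ker T^a$ is upper semicontinuous.

For the last assertion, let $I_\Delta$ be the ideal of the diagonal. Regard $\sO_{X\times X}/I_\Delta^{[p]}$ as a vector bundle on the first factor, restrict it to $\{f=0\}$, and let $f$ act through the second factor.
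\end{proof}

\begin{lemma}\label{l2}
Let $R=S/(f_1,\ldots,f_c)$, where $f=f_1,\ldots,f_c$ is a regular sequence. For every $q=p^e\geq p$,
$$\ell(R/\m^{[q]}R)\geq(1+\beta_P(f))\,q^d\qquad\mbox{and}\qquad\frk_q(R)\leq(1-\beta_P(f))\,q^d.$$
\end{lemma}
\begin{proof}
Write $\beta=\beta_P(f)$, $A_q=S/\m^{[q]}$ and $q=pq'$. Suppose that $f$ has $N$ Jordan blocks on $A_p$, of which $N'$ have size $p$. By (\ref{qn}),
$$pN-p^n=\sum_j(p-b_j)\geq p^n\beta\qquad\mbox{and}\qquad p^n-pN'=\sum_{b_j<p}b_j\geq p^n\beta.$$
Since Frobenius is flat on $S$,
$$\dim A_q/f^{q'}A_q=(q')^nN\qquad\mbox{and}\qquad\dim f^{q-q'}A_q=(q')^nN'.$$

Filtering by the powers of $f$, and then by those of $f_2,\ldots,f_c$, we get
$$(q')^nN\leq q'\dim A_q/fA_q\leq q'q^{c-1}\ell(R/\m^{[q]}R).$$
So $\ell(R/\m^{[q]}R)\geq q^dN/p^{n-1}\geq(1+\beta)q^d$.

If $u\in S$, $g\in\m$ and $i<q$, then $ug^iA_q/ug^{i+1}A_q$ maps onto $ug^{q-1}A_q$. Hence $\dim ug^{q-j}A_q\geq j\dim ug^{q-1}A_q$ for $1\leq j\leq q$. Apply this with $g=f$ and $j=q'$, and then with $g=f_2,\ldots,f_c$ and $j=q$. By (\ref{fed}) we obtain $(q')^nN'\geq q'q^{c-1}\frk_q(R)$. So $\frk_q(R)\leq q^dN'/p^{n-1}\leq(1-\beta)q^d$.
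\end{proof}

In the next lemma the coefficients are arbitrary elements of the algebra, which is not assumed to be graded.

\begin{lemma}\label{l3}
Let $C\neq 0$ be a finite dimensional commutative algebra over a field $L$. Let $v_1,\ldots,v_l\in C$ satisfy $v_i^p=0$, and give $v_i$ a weight $w_i$ with $0<w_i<1$. Suppose that $F$ lies in the ideal generated by the monomials in $v_1,\ldots,v_l$ of weight exactly $1$. Then $F^p=0$ and
$$\beta(F,C)\geq\prod_{i=1}^l\frac{\sin\pi w_i}{\pi w_i}.$$
If every $w_i$ is a power of $1/2$, then the ideal in question contains all monomials of weight at least $1$.
\end{lemma}
\begin{proof}
Write $F=\sum_bc_bv^b$, where $c_b\in C$ and $\sum_ib_iw_i=1$ for each multi-index $b$. Let $W=C[y_1,\ldots,y_l]/(y_1^p,\ldots,y_l^p)$ and consider the family of multiplication operators
$$F_\epsilon=\sum_bc_b\prod_i(v_i+\epsilon y_i)^{b_i}$$
on $W$, with parameter $\epsilon\in\A^1_L$. We have $F_\epsilon^p=0$ and $\beta(F_0,W)=\beta(F,C)$. Over $L(\epsilon)$, the substitution $y_i\mapsto v_i+\epsilon y_i$ is a $C$-algebra automorphism which carries $G=\sum_bc_by^b$ to $F_\epsilon$. By Lemma~\ref{l1}, $\beta(F,C)\geq\beta(G,W)$.

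Grade $W$ by the real numbers, with $C$ in degree $0$ and $y_i$ in degree $w_i$. Then $G$ is homogeneous of degree $1$, so it has a Jordan basis of homogeneous elements. A block of size $b$ occupies degrees $\delta,\delta+1,\ldots,\delta+b-1$ for some $\delta$. Therefore (\ref{qn}) and the triangle inequality give
$$\beta(G,W)\geq\frac{1}{\dim W}\Big|\sum_\delta e^{2\pi\sqrt{-1}\,\delta/p}\dim W_\delta\Big|
=\prod_i\frac{\sin\pi w_i}{p\sin(\pi w_i/p)}\geq\prod_i\frac{\sin\pi w_i}{\pi w_i}.$$

For the last assertion, list the variables in a monomial, with repetitions, in order of decreasing weight. The total weight of those preceding a variable of weight $2^{-j}$ is a multiple of $2^{-j}$. So the partial sums cannot jump over $1$.
\end{proof}

\section{The HK multiplicity and the threshold $\lct(J_f)$}

\begin{notations}\label{n2}
Let $V=K[[t]]$ and $L=K((t))$.
\begin{enumerate}
\item A {\it truncated algebra} is a $V$-algebra $\Lambda$ isomorphic to
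$$V[y_1,\ldots,y_n]/(y_1^p,\ldots,y_n^p).$$
The images of the $y_i$ under such an isomorphism are called {\it coordinates}. The ring $\Lambda$ is local, its nilpotent elements have $p$-th power zero, and $\Omega_{\Lambda/V}$ is free on the $dy_i$.

Any $n$ nilpotent elements whose differentials form a basis of $\Omega_{\Lambda/V}$ are coordinates. Indeed they generate the nilradical modulo its square, hence they generate $\Lambda$, and one compares ranks. The same holds over $L$.
\item An inclusion $\Lambda_0\subseteq\Lambda$ of truncated algebras has {\it type} $(\sigma_1,\ldots,\sigma_n)$ if $\Omega_{\Lambda/\Lambda_0}\cong\bigoplus_i\Lambda/t^{\sigma_i}\Lambda$, where $\sigma_1\geq\cdots\geq\sigma_n\geq 0$. We then put
$$n_s=\#\{i\mid\sigma_i>s\}\qquad\mbox{for }s\geq 0.$$
The two algebras have the same rank, so $\Lambda_0[1/t]=\Lambda[1/t]$.
\end{enumerate}
\end{notations}

The first lemma factors such an inclusion into dilatations with nested centres.

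\begin{lemma}\label{l4}
Let $\Lambda_0\subseteq\Lambda$ have type $(\sigma_1,\ldots,\sigma_n)$. There are truncated algebras $\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq\Lambda$ and coordinates $v_1,\ldots,v_n$ of $\Lambda$ with the following property. For every $s\geq 0$, writing $l=n_s$, there exist $h_1,\ldots,h_l\in(v_1,\ldots,v_l)\Lambda$, depending on $s$, such that
\begin{enumerate}
\item $h_1,\ldots,h_l,v_{l+1},\ldots,v_n$ are coordinates of $\Lambda_s$, and
\item $h_1/t,\ldots,h_l/t,v_{l+1},\ldots,v_n$ are coordinates of $\Lambda_{s+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by induction on $s$, adjusting the $v_i$ as we go. Put $l'=n_{s-1}$, where $n_{-1}=n$. At the start of step $s$ we assume that we have
\begin{itemize}
\item a truncated algebra $\Lambda_s\subseteq\Lambda$ of type $(\max\{\sigma_i-s,0\})_i$;
\item coordinates $v_1,\ldots,v_n$ of $\Lambda$;
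\item coordinates $g_1,\ldots,g_{l'},v_{l'+1},\ldots,v_n$ of $\Lambda_s$, with $g_i\in(v_1,\ldots,v_{l'})\Lambda$.
\end{itemize}
For $s=0$ any coordinates of $\Lambda$ and of $\Lambda_0$ will do.

The module $\Omega_{\Lambda/\Lambda_s}$ is the cokernel of the matrix $(\partial g_i/\partial v_j)_{i,j\leq l'}$, and its minimal number of generators is $l$. So the matrix has rank $l'-l$ modulo the maximal ideal of $\Lambda$. Renumber $g_1,\ldots,g_{l'}$ and $v_1,\ldots,v_{l'}$ so that the minor with $l<i,j\leq l'$ is a unit, and replace $v_i$ by $g_i$ for $l<i\leq l'$. The new $v_1,\ldots,v_n$ are again coordinates of $\Lambda$.

The new ideal $(v_1,\ldots,v_{l'})$ is contained in the old one, and both quotients are free of rank $p^{n-l'}$ over $V$. So this ideal has not changed. Neither have $v_{l'+1},\ldots,v_n$. Therefore the assertions proved at the earlier steps remain true.

For $i\leq l$ write $g_i$ as a polynomial $G_i(v_1,\ldots,v_n)$ over $V$ and put
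$$h_i=g_i-G_i(0,\ldots,0,v_{l+1},\ldots,v_n).$$
Then $h_i\in(v_1,\ldots,v_l)\Lambda$ and (1) holds. Now $\Omega_{\Lambda/\Lambda_s}$ is the cokernel of $H=(\partial h_i/\partial v_j)_{i,j\leq l}$. Modulo $t$ this cokernel is free of rank $l$ over $\Lambda/t\Lambda$, so $H\equiv 0$ modulo $t$. All exponents in a truncated algebra are less than $p$. Hence $h_i$ modulo $t$ does not involve $v_1,\ldots,v_l$. As it lies in the ideal that they generate, it is zero. Thus $h_i/t\in(v_1,\ldots,v_l)\Lambda$.

Let $\Lambda_{s+1}$ be the $V$-subalgebra generated by the elements in (2). By (1) it is a truncated algebra with these coordinates, and it contains $\Lambda_s$. Finally
$$\Omega_{\Lambda/\Lambda_{s+1}}=\coker(H/t)\cong t\cdot\coker H,$$
so $\Lambda_{s+1}\subseteq\Lambda$ has type $(\max\{\sigma_i-s-1,0\})_i$. This completes the step. After a step with $n_s=0$ nothing changes any more.
\end{proof}

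\begin{notations}\label{n3}
For $m\geq 2$ let
$$\theta(m)=-\log\frac{\sin(\pi/m)}{\pi/m}=\sum_{j\geq 1}\frac{\zeta(2j)}{j\,m^{2j}}.$$
Both $\theta(m)$ and $m^2\theta(m)$ are decreasing, and $\theta(m)\to 0$. Put $\lambda=3\theta(2)+8\theta(4)$. Then
$$e^{\theta(2)}=\pi/2\qquad\mbox{and}\qquad e^\lambda=\pi^{11}/2^{15}=8.978\ldots<9.$$
Fix an integer $\eta\geq 1$. For an integer $\sigma\geq 1$ let $M(\sigma)$ be the least of the numbers $2,4,8,\ldots$ such that
\begin{equation}\label{M}
\theta(M(\sigma))\leq\lambda\sigma/\eta.
\end{equation}
The function $M$ is nonincreasing. Let $r\geq 0$ be the least integer with $M(r+1)=2$.
\end{notations}

\begin{lemma}\label{l5}
We have $\sum_{\sigma=1}^r(M(\sigma)-1)<\eta$.
\end{lemma}
\begin{proof}
For $j\geq 1$ let $N_j$ be the number of $\sigma\geq 1$ with $M(\sigma)>2^j$. This condition says that $\sigma<\eta\,\theta(2^j)/\lambda$. Hence $N_j<\eta\,\theta(2^j)/\lambda$. For $i\geq 2$ we have $2^i-1=3+\sum_{2\leq j<i}2^j$. Therefore
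$$\sum_{\sigma=1}^r(M(\sigma)-1)=3N_1+\sum_{j\geq 2}2^jN_j<\frac{\eta}{\lambda}\Big(3\theta(2)+\sum_{j\geq 2}2^j\theta(2^j)\Big).$$
Since $\theta(2^j)\leq 16\,\theta(4)/4^j$ for $j\geq 2$, the last sum is at most $8\theta(4)$.
\end{proof}

We can now construct the deformation.

\begin{prop}\label{p1}
Let $\Lambda_0\subseteq\Lambda$ have type $(\sigma_1,\ldots,\sigma_n)$ and let $\xi_1,\ldots,\xi_n$ be coordinates of $\Lambda_0$. Let $f\in\Lambda_0$, and suppose that $f$ and all the $\partial f/\partial\xi_j$ lie in $t^\eta\Lambda$. Take $v_1,\ldots,v_n$ as in Lemma~\ref{l4}, and for $i\leq n_0$ give $v_i$ the weight $w_i=1/M(\sigma_i)$. Let $\mathfrak a\subset\Lambda[1/t]$ be the ideal generated by the monomials in $v_1,\ldots,v_{n_0}$ of weight at least $1$. Then
$$f\in t\Lambda_0+\mathfrak a.$$
\end{prop}
\begin{proof}
Let $I_s=(v_1,\ldots,v_{n_s})\Lambda[1/t]$. If $i\leq n_s$, then $\sigma_i\geq s+1$ and so $w_i\geq 1/M(s+1)$. Hence
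\begin{equation}\label{in}
I_s^{M(s+1)}\subseteq\mathfrak a\qquad\mbox{for all }s\geq 0.
\end{equation}

\noindent{\bf Claim}.\quad $f\in t^\eta\Lambda_r+\mathfrak a$.

\vspace{5pt}

\noindent{\underline{Proof of the claim}}:\quad Let $l=n_r$, and let $h_1,\ldots,h_l,v_{l+1},\ldots,v_n$ be the coordinates of $\Lambda_r$ given by Lemma~\ref{l4}. Let
$$\rho:\Lambda\longrightarrow V[v_{l+1},\ldots,v_n]\subseteq\Lambda_r$$
be the $V$-algebra homomorphism which sends $v_1,\ldots,v_l$ to zero and fixes the other $v_i$. It kills every $h_i$. Expanding $f$ as a polynomial in the $h_i$, we therefore get
$$f\equiv\rho(f)+\sum_{i=1}^l\rho\Big(\frac{\partial f}{\partial h_i}\Big)h_i\pmod{I_r^2}.$$
Here $\partial/\partial h_i$ is a derivation of $\Lambda_r$, so
$$\frac{\partial f}{\partial h_i}=\sum_j\frac{\partial f}{\partial\xi_j}\,\frac{\partial\xi_j}{\partial h_i}\in t^\eta\Lambda.$$
Also $f\in t^\eta\Lambda$ and $\rho(t^\eta\Lambda)\subseteq t^\eta\Lambda_r$. Thus $f\in t^\eta\Lambda_r+I_r^2$. As $M(r+1)=2$, the claim follows from (\ref{in}).

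\vspace{5pt}

Now fix $s<r$, put $m=M(s+1)$, and take the elements $h_i$ belonging to $s$. Consider a monomial in the coordinates (2) of Lemma~\ref{l4}. If its degree in the $h_i/t$ is at least $m$, then it lies in $I_s^m$. Otherwise it lies in $t^{-(m-1)}\Lambda_s$. By (\ref{in}) this shows that
$$\Lambda_{s+1}\subseteq t^{-(M(s+1)-1)}\Lambda_s+\mathfrak a.$$
Apply this for $s=r-1,\ldots,0$, starting from the claim. We find
$$f\in t^{\eta-N}\Lambda_0+\mathfrak a,\qquad\mbox{where}\quad N=\sum_{\sigma=1}^r(M(\sigma)-1).$$
By Lemma~\ref{l5}, $\eta-N\geq 1$.
\end{proof}

\vspace{5pt}

\noindent{\underline{Proof of Theorem~\ref{t2}}}.\quad
Let $E$ lie on $\mu:Y\to X$. Since $\eta>0$, the function $f$ vanishes on the centre of $E$. Let $Q\in E$ be a closed point at which $Y$ and $E$ are smooth and near which (\ref{exp}) holds. The images of such points are dense in the centre. So by Lemma~\ref{l1} it is enough to prove the inequality when $P=\mu(Q)$.

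Choose regular parameters $x_1,\ldots,x_n$ at $P$ and $z,u_2,\ldots,u_n$ at $Q$, with $E=\{z=0\}$. Let $\Lambda=V[u_1,\ldots,u_n]/(u_1^p,\ldots,u_n^p)$ and define a continuous $K$-algebra homomorphism
$$\psi:\widehat{\sO}_{Y,Q}\longrightarrow\Lambda,\qquad z\mapsto t(1+u_1),\quad u_i\mapsto u_i\quad(i\geq 2).$$
We write $\psi$ also for its composite with $\mu^*$. For $g\in\widehat{\sO}_{Y,Q}$ we have
$$(1+u_1)\frac{\partial\psi(g)}{\partial u_1}=\psi\Big(z\frac{\partial g}{\partial z}\Big),\qquad
\frac{\partial\psi(g)}{\partial u_i}=\psi\Big(\frac{\partial g}{\partial u_i}\Big)\quad(i\geq 2).$$
So $\psi$ identifies $\Omega_Y(\log E)\otimes\Lambda$ with $\Omega_{\Lambda/V}$, and takes $dg$ to $d\psi(g)$.

Write $\psi(x_i)=\gamma_i+\xi_i$, with $\gamma_i\in tV$ and $\xi_i$ nilpotent. Let $\Lambda_0$ be the $V$-subalgebra generated by the $\xi_i$. Tensoring (\ref{exp}) with $\Lambda$ gives
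$$\Omega_{\Lambda/\Lambda_0}\cong\bigoplus_i\Lambda/t^{\sigma_i}\Lambda.$$
In particular the $\xi_i$ are coordinates of $\Lambda[1/t]$ over $L$. Hence $\Lambda_0$ is a truncated algebra with coordinates $\xi_i$, and $\Lambda_0\subseteq\Lambda$ has type $(\sigma_1,\ldots,\sigma_n)$.

For $g\in K[[x_1,\ldots,x_n]]$ we have $\psi(g)=g(\gamma+\xi)\in\Lambda_0$ and $\partial\psi(g)/\partial\xi_j=\psi(\partial g/\partial x_j)$. Moreover $\psi$ induces an isomorphism $S/\m^{[p]}\cong\Lambda_0/t\Lambda_0$. Since $J_f\sO_{Y,Q}\subseteq(z^\eta)$, the element $\psi(f)$ satisfies the hypothesis of Proposition~\ref{p1}. So there is $F\in\Lambda_0\cap\mathfrak a$ with $F\equiv\psi(f)$ modulo $t\Lambda_0$.

We have $F^p=0$. Apply Lemma~\ref{l1} to multiplication by $F$ on the free $V$-module $\Lambda_0$, and then Lemma~\ref{l3}, whose last assertion applies to our weights. This gives
$$\beta_P(f)=\beta(F,\Lambda_0/t\Lambda_0)\geq\beta(F,\Lambda[1/t])\geq\prod_{\sigma_i>0}e^{-\theta(M(\sigma_i))}.$$
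The $i$-th factor is at least $e^{-\theta(2)}=2/\pi$, and by (\ref{M}) it is at least $9^{-\sigma_i/\eta}$. The indices with $\sigma_i=0$ contribute the factor $1$ to the product in the theorem. $\Box$

\vspace{10pt}

\noindent{\underline{Proof of Theorem~\ref{t1}}}.\quad
Let $E$ be a divisor whose centre contains $P$, with $\ord_E(J_f)>0$. Its exponents add up to $a(E)$, so Theorem~\ref{t2} gives $\beta_P(f)\geq 9^{-a(E)/\ord_E(J_f)}$. Taking the supremum over $E$ we get $\beta_P(f)\geq 9^{-\tau}$. If there is no such divisor, then $\tau=\infty$ and this inequality is trivial. The theorem now follows from Lemma~\ref{l2}. $\Box$

\vspace{10pt}

\noindent{\underline{Proof of Corollary~\ref{c1}}}.\quad
(1) The ideal generated by $f$ and its partial derivatives lies in $(x_1,\ldots,x_n)\Z[x]$, and its formation commutes with base change. By the theorem of [Z] and by (\ref{ckm}), its threshold at the origin over $\overline{\F}_p$ is at most $2\ta$. Now apply Theorem~\ref{t1}.

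(2) Let us first say what a reduction is. One chooses a finitely generated $\Z$-algebra $B\subset\C$ over which the data are defined, and takes the local ring at $P$ of the geometric fibre over a closed point of $\mbox{Spec}~B$. A property holds for the general reduction if it holds over a dense open subset. By Chevalley's theorem we are free to enlarge $B$.

Let $Z\subset X$ be defined near $P$ by $f_1,\ldots,f_c$, and let $g=\sum_jy_jf_j$ on $X'=X\times(\A^c\setminus\{0\})$. The set of points of $X'$ at which $\lct(J_g)\leq 2\ta$ is closed and stable under scaling of the $y_j$. So its image in $X$ is closed. By the theorem of [CDMO] and by (\ref{ckm}), this image meets every neighbourhood of $P$. Therefore $\lct_{P'}(J_g)\leq 2\ta$ at some point $P'=(P,a)$, where we may assume $a_1\neq 0$.

Choose a divisor $E$ on a log resolution which computes this threshold, and a point of $E$ over $P'$, and spread all this out over $B$. On the general geometric fibre we get a divisor whose centre contains $P'$, with the same log discrepancy, along which $J_g$ vanishes to at least the same order. So $\lct_{P'}(J_g)\leq 2\ta$ on that fibre too. There the local ring of $Z$ at $P$ is the quotient of $\sO_{X',P'}$ by the regular sequence
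$$g,\ f_2,\ldots,f_c,\ y_1-a_1,\ldots,y_c-a_c.$$
Theorem~\ref{t1} gives the two inequalities.

In both parts the hypothesis of the last sentence now forces $\ta>k+c$, with $c=1$ in part (1). By [CDM] the singularity is $k$-rational. $\Box$

\begin{rmk}
Lemma~\ref{l2} holds for each $q$. So throughout, $e_{HK}(R)$ may be replaced by the single number $\ell(R/\m^{[p]}R)/p^d$. For instance, the rank of multiplication by $f$ on $\F_2[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$ already gives a lower bound for the minimal exponent of $f$.
\end{rmk}

\section{The bound for some hypersurfaces}

\begin{ex}
Let $f=x_0^2+\cdots+x_d^2$ with $p$ odd. Then $J_f=\m$ and $\tau=d+1$. For the exceptional divisor of the blow up of the origin, $\eta$ and all the exponents equal $1$. So Theorem~\ref{t2} gives $e_{HK}\geq 1+(2/\pi)^{d+1}$. By [GM] the true value tends to $1+m_d$ as $p\to\infty$, and $m_d\sim 2(2/\pi)^{d+1}$. Hence the best possible base in Theorem~\ref{t1} lies between $\pi/2$ and $9$.
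\end{ex}

\begin{ex}
Let $f=x_1^2+\cdots+x_l^2+g(y_1,\ldots,y_N)$, where $g$ has order at least $N+1$. The monomial valuation with weight $N$ on the $x_i$ and weight $1$ on the $y_j$ shows that $\tau\leq l+1$. So $e_{HK}\geq 1+9^{-l-1}$ for all $N$. If $p$ is odd and $g$ has an isolated singularity, then so does $f$. The bound of Conjecture~[WY] is then $1+m_{l+N-1}$, which tends to $1$ with $N$ and is not improved by localization.
\end{ex}

\begin{ex}
Monomial valuations do not suffice to estimate $\tau$. Let $n\geq 6$ and $f=h^2+g$, where $h$ is a smooth cubic form in $n$ variables and $g\in\m^{n+1}$. Blow up the origin, and take the valuation with weight $1$ along the exceptional divisor and weight $n-3$ along the strict transform of $\{h=0\}$. Its log discrepancy is $2n-3$, and its value on $J_f\subseteq(h)+\m^n$ is at least $n$. So $\tau<2$.

On the other hand, in any system of parameters the initial form of $f$ is the square of a smooth cubic, and a smooth cubic is semistable. So a monomial valuation of log discrepancy $a$ has value at most $6a/n$ on $f$. Such valuations give no upper bound on $\tau$ better than $n/6$.
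\end{ex}

\begin{ex}
Corollary~\ref{c1} has no converse which is independent of the degree. Fix an integer $\alpha\geq 1$. The Fermat form of degree $D\geq 2$ in $\alpha D$ variables has minimal exponent $\alpha$. By Lemma~\ref{l3} it has $\beta\geq e^{-\alpha D\theta(D)}$ in every characteristic, and this tends to $1$ as $D\to\infty$. So its $F$-signature tends to $0$, however large $\alpha$ is.
\end{ex}

\begin{rmk}
The quadric in $2k+2$ variables has minimal exponent $k+1$, and so just fails to be $k$-rational. It is natural to ask whether $81^{-k-1}$ in Corollary~\ref{c1}~(1) can be replaced by $m_{2k+1}$. The thresholds for $e_{HK}$ would then be $2,\ 4/3,\ 17/15,\ldots$, and by [GM] they would be optimal. Our method does not prove this.
\end{rmk}

\end{document}
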